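\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\bm{\alpha}}
\newcommand{\bb}{\bm{\beta}}
\newcommand{\bp}{\bm{\pi}}
\newcommand{\bz}{\bm{z}}
\newcommand{\by}{\bm{y}}
\newcommand{\bx}{\bm{x}}
\newcommand{\bt}{\bm{t}}
\newcommand{\br}{\bm{r}}
\newcommand{\bd}{\bm{d}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bG}{\bm{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
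\newcommand{\bI}{\mathbf{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convex Comparison of Fixed-size, Varying-size\\ and Independent Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinantal Point Processes (DPPs) and their fixed-size variants, $k$-DPPs, are used in place of independent draws to estimate sums from a small subset. Inclusion probabilities give the bias and variance of these estimates, but applications usually need a worst case over many functions, a matrix norm, or a tail bound. We prove comparisons that cover every even convex loss at once. They hold for every kernel and every sample size, with universal constants.

First, the error of a DPP or a $k$-DPP is dominated by three times the error of independent sampling with the same first-order intensities. Second, the error of a $k$-DPP, weighted as if it were its matched DPP, is dominated up to constants by the error of that DPP. Fixing the size therefore keeps the gains that come from repulsion. Both results follow from explicit couplings. Third, the comparison with independent sampling holds, with a larger constant, for every random set that obeys the scalar Chernoff bound. This extends Hoeffding's theorem on sampling without replacement, up to a constant, to all negatively associated designs and to random bases of matroids. In particular, these satisfy the matrix Bernstein inequality.
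\end{abstract}

Determinantal Point Processes select subsets whose items tend to differ from one another \citep{KT12}. One of their main uses is importance sampling. Given a random subset $\X$ of $\{1,\ldots,n\}$ that contains item $i$ with probability $\pi_i$, the sum $S(f)=\sum_i f(i)$ is estimated by
\begin{equation}\label{eq:HT}
\hat S(f)=\sum_{i\in\X}\frac{f(i)}{\pi_i}.
\end{equation}
The user has three options. Independent draws come with an extensive theory. A DPP can be much more accurate, but has a random size. A $k$-DPP has a fixed size, but its inclusion probabilities are less tractable.

\citet{BAT19} showed that, under a growth condition on the spectrum, the inclusion probabilities of any fixed order of a $k$-DPP approach those of a matched DPP. On that basis they advise drawing from the $k$-DPP and computing with the weights of the DPP. Fixed-order probabilities control the low moments of \eqref{eq:HT} for one $f$. A coreset, however, must be accurate for a whole family of functions, and a least-squares design must approximate a matrix in operator norm. For such criteria, two questions remain. Can fixing the size destroy the accuracy of a DPP? And can either process do much worse than independent sampling?

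We show that the answer to both is no, with no condition on the kernel and no passage to a limit. For any family of functions, the expected worst-case error of \eqref{eq:HT} under a $k$-DPP is at most three times that of $k$ independent draws. If the matched DPP achieves error $\varepsilon$ except with probability $\delta$, then the $k$-DPP with the same weights achieves error $3\varepsilon$ except with probability $8\delta$. The comparison with independent sampling also extends far beyond determinants: it needs only the inequality from which scalar Chernoff bounds are derived.

The model for such results is Theorem 4 of \citet{Hoe63}: uniform sampling without replacement is better than sampling with replacement for every convex loss. For negatively associated variables, \citet{Shao00} proved a comparison for convex functions of one real sum. Work on vector-valued problems has proceeded one inequality at a time. For strongly Rayleigh measures, a class that contains DPPs and $k$-DPPs, \citet{PP14} proved concentration of Lipschitz functions. \citet{KS18} obtained a matrix Chernoff bound with an extra factor $\log k$, which \citet{KKS22} removed, and \citet{AP23} and \citet{AK25} gave bounds of Bernstein type. For coresets, \citet{TBA19} found variance bounds that favour DPPs but uniform guarantees that do not. \citet{BGST24} later proved uniform guarantees that beat independent sampling for suitable varying-size DPPs. To our knowledge, no comparison valid for all norms was available for DPPs or $k$-DPPs, and no matrix Bernstein inequality was known under negative association alone.

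Section \ref{sec:background} fixes notation and recalls what we need about DPPs. Section \ref{sec:main} states and proves the three comparisons, and section \ref{sec:csq} draws consequences for importance sampling. The first two comparisons have elementary proofs, which section \ref{sec:intuition} explains informally. The third rests on two deep theorems on selector processes, due to \citet{BM22} and \citet{PP24}.

\section{Background}
\label{sec:background}

\subsection{Notation}

The ground set is $\Omega=\{1,\ldots,n\}$. Fixed subsets are written $\ba,\bb$, and $\bL_{\ba}$ is the principal submatrix of $\bL$ indexed by $\ba$. A random subset $\X$ has indicator vector $\bz\in\{0,1\}^n$ and inclusion probabilities $\bp=E(\bz)$. Decorations carry over, so that $\tilde\X$ has indicator $\tilde\bz$ and inclusion probabilities $\tilde\bp$. The $i$-th basis vector is $\one_i$, and inequalities between vectors are entrywise.

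Convex functions $\Phi:\R^n\to\R$ are finite everywhere, though their expectations may be $+\infty$. We call $\Phi$ \emph{even} if $\Phi(-\bx)=\Phi(\bx)$. The error $\hat S(f)-S(f)$ is linear in $\bz-\bp$, so any norm of a family of errors is an even convex function of $\bz-\bp$. The letter $C$ denotes a universal constant that may change from line to line.

\subsection{A lemma on Bernoulli sums}

\begin{lemma}\label{lm:bernoulli}
Let $W$ be a sum of independent Bernoulli variables, with variance $v$.
\begin{enumerate}
\item For every integer $j$, $P(W=j)\le\sqrt{\pi/(8v)}$.
\item If $E(W)$ is an integer $k$, then $P(W=k)\ge(1+12v)^{-1/2}$.
\end{enumerate}
\end{lemma}
These bounds are classical. A proof is given in appendix \ref{app:bernoulli}.

\subsection{DPPs}

A \emph{marginal kernel} is a Hermitian matrix $\bK$ with eigenvalues in $[0,1]$. The DPP with kernel $\bK$ is the random set with $P(\ba\subseteq\X)=\det\bK_{\ba}$ for all $\ba$. Equivalently, for every $\bT=\diag(t_1,\ldots,t_n)$,
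\begin{equation}\label{eq:genfun}
E\prod_{i}(1+t_i)^{z_i}=\det(\bI+\bT\bK).
\end{equation}
The intersection of $\X$ with a fixed set $\bb$ is a DPP with kernel $\bK_{\bb}$. If $\bK$ is a projection of rank $k$, then $|\X|=k$.

We use the mixture representation of \citet{HKPV06}. Write $\bK=\bU\diag(\bm p)\bU^*$ with $\bU$ unitary, and set
\[
\bK(\by)=\bU\diag(\by)\bU^*,\qquad \by\in[0,1]^n .
\]
To draw from the DPP, draw independent variables $y_a\sim\mathrm{Bernoulli}(p_a)$, and then draw from the DPP with projection kernel $\bK(\by)$. The resulting set has size $|\by|=\sum_a y_a$.

\subsection{$k$-DPPs}
\label{sec:kdpp}

Let $\bL$ be positive semidefinite, with eigenvalues $\lambda_a$ and rank at least $k$. The $k$-DPP with L-ensemble $\bL$ gives probability $\det\bL_{\ba}/e_k$ to each set $\ba$ of size $k$, where $e_k$ is the $k$-th elementary symmetric polynomial of the eigenvalues.

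\begin{definition}
Let $k\geq1$. The \emph{matched DPP} $\tilde\X$ has kernel $\bK=e^\nu\bL(\bI+e^\nu\bL)^{-1}$, with $\nu$ chosen so that $\Tr\bK=k$. If $\bL$ has rank exactly $k$, then $\bK$ is the projection onto its range.
\end{definition}

The $k$-DPP is the matched DPP conditioned on having size $k$. It is therefore the same mixture of projection DPPs, with $\by$ conditioned on $|\by|=k$. We write $\sigma^2=\sum_a p_a(1-p_a)$ for the variance of $|\tilde\X|$.

\subsection{Independent samples and negative dependence}

An independent sample may contain an item several times, so we describe it by a vector of counts $\bN$, with $E(\bN)=\bp$.

\begin{definition}
If $\sum_i\pi_i=k$ is an integer, a \emph{multinomial sample} is the vector of counts of $k$ independent draws from the distribution $\bp/k$. For any $\bp$, a \emph{Poisson sample} has independent entries $N_i\sim\mathrm{Poisson}(\pi_i)$.
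\end{definition}

We need two weak forms of negative dependence. The name of the first comes from \citet{KS18}.

\begin{definition}
A random set has \emph{shrinking marginals} if
\[
P(i\in\X\mid\bb\subseteq\X)\le P(i\in\X\mid\ba\subseteq\X)
\]
whenever $\ba\subseteq\bb$, $i\notin\bb$ and $P(\bb\subseteq\X)>0$.
\end{definition}

DPPs and $k$-DPPs are strongly Rayleigh \citep{BBL09,AOR16}. That class is closed under conditioning on the presence of an item, and its members have negative pairwise correlations. Hence they have shrinking marginals.

\begin{definition}
A random set satisfies the \emph{Chernoff condition} if
\begin{equation}\label{eq:chernoff}
E\prod_i s_i^{z_i}\le\exp\Big(\sum_i\pi_i(s_i-1)\Big)
\end{equation}
for all $\bm s\in[1,\infty)^n$ and all $\bm s\in(0,1]^n$.
\end{definition}

The right-hand side is the generating function of a Poisson sample. The condition is exactly what is used to prove the usual Chernoff bounds for one sum with non-negative weights.

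\section{Comparison of $k$-DPPs, DPPs and independent samples}
\label{sec:main}

\subsection{Some intuition}
\label{sec:intuition}

The three kinds of sample have different supports, so their laws need not be close in total variation. We instead write one sample as a conditional average of a few copies of another. Jensen's inequality then compares all convex losses at once.

To compare a $k$-DPP with independent draws, reveal its items in random order. Each revealed item removes one unit of mass from the inclusion probabilities of the items still to come. At each step we thus have two objects: the revealed item, and the removed mass. Each can be completed into a draw from $\bp/k$ by mixing it with the mass removed earlier. This yields two multinomial samples $\bN$ and $\bN'$. The removed mass is complicated, but it enters $\bN$ once and $\bN'$ twice, so it cancels in $2\bN-\bN'$.

To compare a $k$-DPP with a DPP, consider a Gaussian analogue. A standard Gaussian vector conditioned to lie in a hyperplane has no density. If we add an independent unconditioned copy and divide by $\sqrt2$, the result has density at most $\sqrt2$ relative to the standard Gaussian. DPPs admit a similar rotation, which averages two kernels and preserves the total number of points at each item.

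\subsection{Main results}
\label{sec:results}

\begin{thm}[Determinantal and independent sampling]\label{thm:iid}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\X$ have fixed size $k\ge1$ and shrinking marginals. For instance, $\X$ may be any $k$-DPP. Then $\X$ can be coupled with two multinomial samples $\bN,\bN'$ so that
\begin{equation}\label{eq:identity}
\bz-\bp=\frac{k}{k+1}\,E\big(2(\bN-\bp)-(\bN'-\bp)\;\big|\;\X\big).
\end{equation}
\item[(b)] Let $\X$ be as in (a), or a DPP, or any strongly Rayleigh set. Then the same holds with two Poisson samples and with $k/(k+1)$ replaced by $1$.
\end{enumerate}
In both cases, for every even convex $\Phi$,
\begin{equation}\label{eq:three}
E\,\Phi(\bz-\bp)\le E\,\Phi\big(3(\bN-\bp)\big).
\end{equation}
\end{thm}

\begin{thm}[Fixed and varying size]\label{thm:size}
Let $\X$ be a $k$-DPP and $\tilde\X$ its matched DPP. Then $\X$ can be coupled with three random sets $\X_0,\X_1,\X_2$ so that
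\begin{equation}\label{eq:sum}
\bz=\bz_1+\bz_2-\bz_0\quad\text{almost surely},
\end{equation}
where $\X_0$ is a copy of $\tilde\X$ independent of $\X$, and
\begin{equation}\label{eq:density}
P(\X_j=\ba)\le\tfrac{13}{4}\,P(\tilde\X=\ba)\qquad\text{for all $\ba$ and } j=1,2 .
\end{equation}
Consequently, for every convex $\Phi\ge0$, every seminorm $\|\cdot\|$ and every $t\ge0$,
\begin{align}
E\,\Phi(\bz-\tilde\bp)&\le\tfrac{13}{4}\,E\,\Phi\big(2(\tilde\bz-\tilde\bp)\big),\label{eq:size-convex}\\
P\big(\|\bz-\tilde\bp\|>3t\big)&\le 8\,P\big(\|\tilde\bz-\tilde\bp\|>t\big).\label{eq:size-tail}
\end{align}
\end{thm}

\begin{thm}[Scalar bounds imply all convex bounds]\label{thm:general}
There is a universal constant $C_0$ with the following property. Let $\X$ satisfy the Chernoff condition, and let $\bN,\bN'$ be independent Poisson samples with mean $\bp$. Then for every convex $\Phi$,
\begin{equation}\label{eq:general}
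E\,\Phi(\bz-\bp)\le E\,\Phi\big(C_0(\bN-\bN')\big).
\end{equation}
If $\Phi$ is even, the right-hand side is at most $E\,\Phi(2C_0(\bN-\bp))$.
\end{thm}

\begin{rem}
In Theorem \ref{thm:size} the $k$-DPP is centred at $\tilde\bp$, the diagonal of $\bK$. The bounds therefore include the bias caused by using the weights of the matched DPP, and the inclusion probabilities of the $k$-DPP are never needed. Conditioning directly on the size would lose a factor $1/P(|\tilde\X|=k)$, which can be of order $\sqrt k$.
\end{rem}

The proofs are arranged as follows:
\begin{enumerate}
\item We reveal the sample in random order and obtain Theorem \ref{thm:iid} (section \ref{sec:reveal}).
\item We show that two superposed DPPs can be split into two DPPs with the average kernel (section \ref{sec:superpose}).
\item We apply this to a $k$-DPP and its matched DPP. What remains is a bound on Bernoulli variables, which gives Theorem \ref{thm:size} (section \ref{sec:resample}).
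\item We bound maxima of linear forms under the Chernoff condition, and pass to convex functions by taking many independent copies. This gives Theorem \ref{thm:general} (section \ref{sec:tensor}).
\end{enumerate}

\subsubsection{Revealing the sample in random order}
\label{sec:reveal}

Let $\X$ be as in Theorem \ref{thm:iid}(a). List its items in uniformly random order as $I_1,\ldots,I_k$, and let $\F_j$ be the $\sigma$-field generated by $I_1,\ldots,I_j$. This filtration is also used by \citet{PP14} and \citet{KS18}, who apply martingale inequalities to it. We use it to build a coupling.

Let
\[
\br_j=E\big(\one_{I_{j+1}}+\cdots+\one_{I_k}\mid\F_j\big)
\]
be the inclusion probabilities of the items not yet revealed. Then $\br_0=\bp$, $\br_k=0$, and the entries of $\br_j$ sum to $k-j$. Because the size is fixed, conditioning $\X$ on $\F_j$ amounts to conditioning on $\{I_1,\ldots,I_j\}\subseteq\X$. Shrinking marginals therefore give $\br_j\le\br_{j-1}$ at unrevealed items, and $\br_j$ vanishes at the others. So
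\[
\bd_j=\br_{j-1}-\br_j
\]
is a probability vector. The unrevealed items are exchangeable, and $\br_{j-1}=E(\one_{I_j}+\br_j\mid\F_{j-1})$. These two facts give
\begin{equation}\label{eq:means}
E(\one_{I_j}\mid\F_{j-1})=E(\bd_j\mid\F_{j-1})=\frac{\br_{j-1}}{k-j+1}.
\end{equation}

Now define
\[
\bm a_j=\frac{(k-j+1)\one_{I_j}+\bp-\br_{j-1}}{k},\qquad
\bm a'_j=\frac{(k-j+1)\bd_j+\bp-\br_{j-1}}{k}.
\]
Since $\bp-\br_{j-1}=\bd_1+\cdots+\bd_{j-1}$, both are probability vectors. They are $\F_j$-measurable, and by \eqref{eq:means} both have conditional mean $\bp/k$ given $\F_{j-1}$.

Given $\F_k$, draw items $J_j\sim\bm a_j$ and $J_j'\sim\bm a_j'$, all independently. Conditioning successively on $\F_{k-1},\F_{k-2},\ldots$, we find
\[
P(J_1=i_1,\ldots,J_k=i_k)=E\prod_{j=1}^k a_j(i_j)=\prod_{j=1}^k\frac{\pi_{i_j}}{k}.
\]
Hence $\bN=\sum_j\one_{J_j}$ is a multinomial sample. For the same reason, so is $\bN'=\sum_j\one_{J'_j}$.

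Set
\[
\bm v=\frac1k\sum_{j=1}^k(\bp-\br_{j-1})=\sum_{j=1}^k\frac{k-j}{k}\,\bd_j .
\]
Using $\sum_j\bd_j=\bp$, we obtain
\[
E(\bN\mid\F_k)=\sum_{j=1}^k\frac{k-j+1}{k}\,\one_{I_j}+\bm v,\qquad
E(\bN'\mid\F_k)=\frac{\bp}{k}+2\bm v .
\]
The vector $\bm v$ cancels in $2\bN-\bN'$. Given $\X$, each $\one_{I_j}$ has mean $\bz/k$, so
\[
E(2\bN-\bN'\mid\X)=\frac{k+1}{k}\,\bz-\frac{\bp}{k}.
\]
Subtracting $\bp$ proves \eqref{eq:identity}.

For part (b), first let $\X$ be as in (a). Add $M$ new items that always belong to the set. The enlarged set has fixed size and shrinking marginals. Apply (a), and keep only the coordinates in $\Omega$. Each of $\bN,\bN'$ now counts $k+M$ independent trials with cell probabilities $\pi_i/(k+M)$, and converges in law to a Poisson sample as $M\to\infty$. The second moments stay bounded. Along a subsequence, the triple $(\X,\bN,\bN')$ therefore converges in law, and the expectations $E\big((2\bN-\bN')\mathbb{I}(\X=\ba)\big)$ converge as well. The limit satisfies \eqref{eq:identity} with factor $1$.

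This conclusion is preserved when items are dropped from the ground set. For a DPP with kernel $\bK$, the matrix
\[
\begin{pmatrix}\bK&(\bK-\bK^2)^{1/2}\\(\bK-\bK^2)^{1/2}&\bI-\bK\end{pmatrix}
\]
is a projection of rank $n$. It defines an $n$-DPP on $2n$ items whose intersection with $\Omega$ is the given DPP. More generally, every strongly Rayleigh set is the intersection of $\Omega$ with a strongly Rayleigh set of fixed size \citep[Theorem 4.2]{BBL09}. This proves (b).

Finally, let $\Phi$ be even and convex. Then $\Phi(c\bx)\le\Phi(\bx)$ for $0\le c\le1$. By Jensen's inequality,
\begin{align*}
E\,\Phi(\bz-\bp)&\le E\,\Phi\big(2(\bN-\bp)-(\bN'-\bp)\big)\\
&\le\tfrac23E\,\Phi\big(3(\bN-\bp)\big)+\tfrac13E\,\Phi\big(-3(\bN'-\bp)\big),
\end{align*}
which is \eqref{eq:three}. Theorem \ref{thm:iid} is proved.

\subsubsection{Superposing two DPPs}
\label{sec:superpose}

The next lemma is a probabilistic form of the beam splitter, a standard operation on free fermions.

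\begin{lemma}\label{lm:split}
Let $\X_A$ and $\X_B$ be independent DPPs with kernels $\bA$ and $\bB$. There is a pair of random sets $(\X_1,\X_2)$, each a DPP with kernel $(\bA+\bB)/2$, such that $\bz_1+\bz_2$ has the same law as $\bz_A+\bz_B$.
\end{lemma}

\begin{proof}
On two copies of $\Omega$, define
\[
\mathbf Q=\frac1{\sqrt2}\begin{pmatrix}\bI&\bI\\\bI&-\bI\end{pmatrix},\qquad
\bM=\mathbf Q\begin{pmatrix}\bA&0\\0&\bB\end{pmatrix}\mathbf Q
=\frac12\begin{pmatrix}\bA+\bB&\bA-\bB\\\bA-\bB&\bA+\bB\end{pmatrix}.
\]
Since $\mathbf Q$ is symmetric and orthogonal, $\bM$ is a marginal kernel. Let $\X_1,\X_2$ be the parts of the corresponding DPP that lie in the two copies. Each has kernel $(\bA+\bB)/2$. For diagonal $\bT$, the matrix $\bT\oplus\bT$ commutes with $\mathbf Q$. By \eqref{eq:genfun},
\[
E\prod_i(1+t_i)^{z_{1,i}+z_{2,i}}=\det\big(\bI+(\bT\oplus\bT)\bM\big)=\det(\bI+\bT\bA)\det(\bI+\bT\bB).
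\]
The right-hand side is the generating function of $\bz_A+\bz_B$.
\end{proof}

\subsubsection{Resampling half of the eigenvectors}
\label{sec:resample}

Let $\bK=\bK(\bm p)$ be the kernel of the matched DPP, so that $\sum_ap_a=k$. Let $\mu$ be the law of independent $\mathrm{Bernoulli}(p_a)$ variables, and let $\mu_k$ be $\mu$ conditioned on the sum being $k$. For $\by\in\{0,1\}^n$, let $R(\by,\cdot)$ be the law of independent $\mathrm{Bernoulli}\big((y_a+p_a)/2\big)$ variables. In words, $R$ keeps each coordinate with probability $1/2$ and otherwise redraws it.

\begin{lemma}\label{lm:resample}
If $\by\sim\mu_k$ and $\by'\sim R(\by,\cdot)$, then $P(\by'=\bx)\le\frac{13}{4}\mu(\bx)$ for all $\bx\in\{0,1\}^n$.
\end{lemma}

\begin{proof}
In each coordinate the update is reversible with respect to $\mathrm{Bernoulli}(p_a)$. Hence $\mu(\by)R(\by,\bx)=\mu(\bx)R(\bx,\by)$, and
\[
P(\by'=\bx)=\mu(\bx)\,\frac{R(\bx,\{|\by|=k\})}{\mu(\{|\by|=k\})}.
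\]
The numerator is a point probability of a Bernoulli sum. By concavity of $s(1-s)$, that sum has variance at least $\sigma^2/2$, whatever $\bx$ is. The denominator is the probability that a Bernoulli sum of variance $\sigma^2$ equals its mean. By Lemma \ref{lm:bernoulli}, the square of the ratio is at most
\[
\min\Big(1,\frac{\pi}{4\sigma^2}\Big)(1+12\sigma^2)\le1+3\pi<\Big(\frac{13}{4}\Big)^2. \qedhere
\]
\end{proof}

We can now prove Theorem \ref{thm:size}. Draw $\by\sim\mu_k$, and draw $\X$ from the DPP with kernel $\bK(\by)$. By section \ref{sec:kdpp}, $\X$ is the $k$-DPP. Independently, draw $\X_0$ from the matched DPP.

Given $\by$, apply Lemma \ref{lm:split} with $\bA=\bK(\by)$ and $\bB=\bK(\bm p)$. Draw $(\X_1,\X_2)$ from the law provided by the lemma, conditioned on $\bz_1+\bz_2$ being equal to the observed value of $\bz+\bz_0$. Then \eqref{eq:sum} holds. Given $\by$, the two sums have the same law, so each of $\X_1,\X_2$ is still a DPP with kernel $\bK\big((\by+\bm p)/2\big)$.

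That DPP is the mixture of the projection DPPs with kernels $\bK(\by')$, where $\by'\sim R(\by,\cdot)$. Thus $\X_1$, $\X_2$ and $\tilde\X$ are mixtures of the same projection DPPs. Lemma \ref{lm:resample} compares the mixing weights and gives \eqref{eq:density}.

Since $\X_0$ is independent of $\X$ and $E(\bz_0)=\tilde\bp$,
\[
\bz-\tilde\bp=E\big((\bz_1-\tilde\bp)+(\bz_2-\tilde\bp)\mid\X\big).
\]
Jensen's inequality gives
\[
E\,\Phi(\bz-\tilde\bp)\le\tfrac12E\,\Phi\big(2(\bz_1-\tilde\bp)\big)+\tfrac12E\,\Phi\big(2(\bz_2-\tilde\bp)\big),
\]
and \eqref{eq:size-convex} follows from \eqref{eq:density}. Lastly, if $\|\bz-\tilde\bp\|>3t$, then by \eqref{eq:sum} we have $\|\bz_j-\tilde\bp\|>t$ for some $j\in\{0,1,2\}$. A union bound gives \eqref{eq:size-tail}, because $1+2\cdot\frac{13}{4}<8$.

\subsubsection{From scalar bounds to convex functions}
\label{sec:tensor}

Write $\bG=\bN-\bN'$ for the difference of two independent Poisson samples. Theorem \ref{thm:general} will follow from a statement that looks much weaker.

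\begin{lemma}\label{lm:max}
There is a universal constant $C_0$ such that, if $\X$ satisfies the Chernoff condition and $T\subset\R^n$ is a finite set containing $0$, then
\[
P\Big(\max_{\bt\in T}\ip{\bt}{\bz-\bp}\le C_0\,E\max_{\bt\in T}\ip{\bt}{\bG}\Big)\ge\frac14 .
\]
\end{lemma}

The proof is in appendix \ref{app:max}. It splits $T$ into two parts by the theorem of \citet{BM22}. One part is controlled by chaining, which needs only scalar tail bounds. The other involves no cancellation, and is controlled by the theorem of \citet{PP24}, which needs only upper bounds on inclusion probabilities.

To reach arbitrary convex functions we apply the lemma to many independent copies of $\X$. We take this device from \citet{vH25}, who used it, following \citet{Liu25}, to compare subgaussian vectors with Gaussian ones.

Fix a convex $\Phi$. For each possible value $\ba$ of $\X$, choose an affine function $\ip{\bt_{\ba}}{\cdot}-c_{\ba}$ that lies below $\Phi$ and touches it at the corresponding value of $\bz-\bp$. With $\bar c=E(c_\X)$, we have
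\[
E\ip{\bt_\X}{\bz-\bp}=E\,\Phi(\bz-\bp)+\bar c .
\]
Let $\X^1,\ldots,\X^m$ be independent copies of $\X$. Viewed as one random subset of $m$ disjoint copies of $\Omega$, they satisfy the Chernoff condition. Let $\bm\zeta=(\bz^1-\bp,\ldots,\bz^m-\bp)$, and let $\bm\Gamma=(\bG^1,\ldots,\bG^m)$ consist of independent copies of $\bG$. Define
\[
T_m=\Big\{(\bt_{\ba_1},\ldots,\bt_{\ba_m}):\ \sum_{l=1}^m c_{\ba_l}\le m\bar c+m^{2/3}\Big\}.
\]
With probability tending to one, $(\bt_{\X^1},\ldots,\bt_{\X^m})$ belongs to $T_m$. The law of large numbers then gives
\begin{equation}\label{eq:lower}
\frac1m\max_{\bt\in T_m}\ip{\bt}{\bm\zeta}\ge E\,\Phi(\bz-\bp)+\bar c-o_P(1).
\end{equation}
On the other hand, $\ip{\bt_{\ba}}{C_0\bG^l}\le\Phi(C_0\bG^l)+c_{\ba}$ for every $\ba$. Therefore
\begin{equation}\label{eq:upper}
\frac{C_0}{m}\,E\max_{\bt\in T_m}\ip{\bt}{\bm\Gamma}\le E\,\Phi(C_0\bG)+\bar c+m^{-1/3}.
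\end{equation}

Fix any $\bt^0\in T_m$ and apply Lemma \ref{lm:max} to $T_m-\bt^0$. The translation does not change the expectation in \eqref{eq:upper}, since $\bm\Gamma$ is centred. It changes the left-hand side of \eqref{eq:lower} by $o_P(1)$, since $\ip{\bt^0}{\bm\zeta}$ is centred with variance $O(m)$. So with probability at least $1/4$,
\[
E\,\Phi(\bz-\bp)\le E\,\Phi(C_0\bG)+o_P(1).
\]
Letting $m\to\infty$ proves \eqref{eq:general}. For the last claim of the theorem, write $C_0\bG$ as the average of $2C_0(\bN-\bp)$ and $-2C_0(\bN'-\bp)$.

\subsection{Which random sets are covered?}
\label{sec:which}

Theorem \ref{thm:size} applies to every $k$-DPP. Theorem \ref{thm:iid} applies to DPPs, $k$-DPPs and all other strongly Rayleigh sets. These include weighted random spanning trees, and the conditional Poisson, Sampford and pivotal designs of survey sampling \citep{BBL09,BJ12}. Theorem \ref{thm:general} covers two wider classes.

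The first consists of the sets that satisfy, for all $\ba$,
\begin{equation}\label{eq:cylinder}
P(\ba\subseteq\X)\le\prod_{i\in\ba}\pi_i,\qquad P(\ba\cap\X=\emptyset)\le\prod_{i\in\ba}(1-\pi_i).
\end{equation}
All negatively associated designs are of this kind, as are the dependent rounding schemes for matroids of \citet{CVZ10}. To check \eqref{eq:chernoff} we argue as \citet{PS97} do. Write $s_i^{z_i}$ as $1+(s_i-1)z_i$ when $\bm s\ge1$, and as $s_i+(1-s_i)(1-z_i)$ when $\bm s\le1$. The expanded product has non-negative coefficients, so \eqref{eq:cylinder} bounds its expectation by $\prod_i(1+\pi_i(s_i-1))$.

The second class consists of the sets whose generating polynomial is log-concave on the positive orthant. For these, \eqref{eq:chernoff} says that the logarithm of the polynomial lies below its tangent plane at $(1,\ldots,1)$. A uniformly random basis of any matroid is an example \citep{AOV18}, although some pairs of its items may be positively correlated.

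\subsection{Can the comparisons be improved?}
\label{sec:sharp}

The factor $3$ in \eqref{eq:three} cannot be lowered below $e/(e-1)\approx1.58$, even for projection DPPs. Take $k$ strata of $M$ items each, and choose one item uniformly from each stratum. Let $\|\bx\|$ be the sum over strata of the largest $|x_i|$ in the stratum. As $M\to\infty$, $\|\bz-\bp\|$ tends to $k$. For the multinomial sample, $E\|\bN-\bp\|$ tends to the expected number of strata that are hit, which is $k(1-(1-1/k)^k)$. The ratio tends to $e/(e-1)$ as $k\to\infty$. The same example shows that \eqref{eq:three} has no converse, since the DPP makes no error on the stratum totals.

The dilation in \eqref{eq:size-convex} cannot be dropped either. There is a convex $\Phi\ge0$ for which $\Phi(\bz-\tilde\bp)$ equals $1$ on sets of size $k$ and $0$ on all other sets. Its expectation is $1$ under the $k$-DPP and $O(1/\sigma)$ under the matched DPP.

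Theorem \ref{thm:size} does have a partial converse. A DPP suffers an extra error from its random size, so we compare the two processes after centring at each size.

\begin{prop}\label{prop:converse}
Fix $\bL$ and a seminorm, and let $\varepsilon_j=E\|\bz-\bp\|$ under the $j$-DPP with L-ensemble $\bL$. If $j$ and $2k-j$ both lie between $0$ and the rank of $\bL$, then
\[
\varepsilon_j\le4\,\frac{e_k^2}{e_j\,e_{2k-j}}\,\varepsilon_k .
\]
\end{prop}

The proof is in appendix \ref{app:converse}. Recall that $P(|\tilde\X|=j)$ is proportional to $e^{\nu j}e_j$. If $\sigma\to\infty$ and $(j-k)/\sigma\to u$, the local limit theorem for Bernoulli sums shows that the ratio $e_k^2/(e_je_{2k-j})$ tends to $\exp(u^2)$. Thus, at the sizes that the matched DPP typically takes, its centred error is at most a constant multiple of the error of the $k$-DPP.

\section{Consequences for importance sampling}
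\label{sec:csq}

\subsection{Uniform errors and coresets}

Let $\mathcal H$ be a bounded family of real functions on $\Omega$, and assume that all $\pi_i$ are positive. Define the seminorm
\[
\|\bx\|_{\mathcal H}=\sup_{f\in\mathcal H}\Big|\sum_i\frac{f(i)}{\pi_i}\,x_i\Big| .
\]
Then $Z=\|\bz-\bp\|_{\mathcal H}$ is the worst error of \eqref{eq:HT} over $\mathcal H$. Likewise, $Z_{\rm ind}=\|\bN-\bp\|_{\mathcal H}$ is the worst error of ordinary importance sampling. If the functions are normalised so that $S(f)=1$, the event $Z\le\varepsilon$ says that the weighted sample is an $\varepsilon$-coreset.

\begin{cor}\label{cor:uniform}
Let $\X$ be a $k$-DPP, or any set as in Theorem \ref{thm:iid}(a), and let $\bN$ be a multinomial sample. Then $E(Z^q)\le3^qE(Z_{\rm ind}^q)$ for all $q\ge1$. Suppose also that $|f(i)|\le b\pi_i$ and $\sum_if(i)^2/\pi_i\le s^2$ for all $f\in\mathcal H$, and let $\bar Z=E(Z_{\rm ind})$. Then for all $t\geq0$,
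\[
P\Big(Z>3\bar Z+3\sqrt{2(s^2+4b\bar Z)\,t}+2bt\Big)\le e^{-t}.
\]
\end{cor}

\begin{proof}
The moment bound is \eqref{eq:three} with $\Phi=\|\cdot\|_{\mathcal H}^q$. For the tail, note that $Z_{\rm ind}$ is the supremum of an empirical process with $k$ independent centred terms. The terms are bounded by $2b$ and have total variance at most $s^2$. The inequality of \citet{Bou02} states that, for $\theta\ge0$,
\[
\log E\,e^{\theta(Z_{\rm ind}-\bar Z)}\le\frac{s^2+4b\bar Z}{4b^2}\big(e^{2b\theta}-1-2b\theta\big).
\]
By \eqref{eq:three}, $E\,e^{\theta Z/3}\le E\,e^{\theta Z_{\rm ind}}$. The usual optimisation over $\theta$ gives the claim.
\end{proof}

No assumption is made on the complexity of $\mathcal H$. Any bound on $\bar Z$ can be inserted, however it was proved. Examples include restricted isometry bounds for subsampled Fourier matrices \citep{RV08} and $\ell_p$ subspace embeddings by Lewis weights \citep{CP15}. Both therefore hold for every $k$-DPP with the corresponding inclusion probabilities.

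When a DPP does better than independent sampling, Theorem \ref{thm:size} passes the gain on to the $k$-DPP.

\begin{cor}\label{cor:coreset}
Suppose that the matched DPP, with weights $1/\tilde\pi_i$, is an $\varepsilon$-coreset with probability at least $1-\delta$. Then the $k$-DPP, with the same weights, is a $3\varepsilon$-coreset with probability at least $1-8\delta$.
\end{cor}

This is \eqref{eq:size-tail} for the seminorm above, built with $\tilde\bp$ in place of $\bp$. It justifies the advice of \citet{BAT19} at every sample size. It also turns guarantees such as those of \citet{BGST24}, for a Hermitian kernel of trace $k$, into guarantees for samples of size exactly $k$.

\subsection{Sums of matrices}

\begin{cor}\label{cor:matrix}
Let $\bA_1,\ldots,\bA_n$ be Hermitian $d\times d$ matrices with $\|\bA_i\|\le b$, and let $v=\|\sum_i\pi_i\bA_i^2\|$. If $\X$ satisfies the Chernoff condition, then for all $t>0$,
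\[
P\Big(\Big\|\sum_{i\in\X}\bA_i-\sum_i\pi_i\bA_i\Big\|\ge ct\Big)\le2d\exp\Big(-\frac{t^2}{2v+2bt/3}\Big),
\]
with $c=2C_0$. For the sets of Theorem \ref{thm:iid}, the bound holds with $c=3$.
\end{cor}

\begin{proof}
For $\theta>0$, the function $\Phi(\bx)=\Tr\cosh\big(\frac{\theta}{c}\sum_ix_i\bA_i\big)$ is even and convex. On the event in question, $\Phi(\bz-\bp)\ge e^{\theta t}/2$. By Theorem \ref{thm:general} or Theorem \ref{thm:iid}(b), its expectation is at most $E\Tr\cosh\big(\theta\sum_i(N_i-\pi_i)\bA_i\big)$, where $\bN$ is a Poisson sample.

For independent Hermitian matrices, $E\Tr\exp(\sum_i\bM_i)\le\Tr\exp(\sum_i\log E\,e^{\bM_i})$ \citep{Tro12}. Here
\[
\log E\,e^{\pm\theta(N_i-\pi_i)\bA_i}=\pi_i\big(e^{\pm\theta\bA_i}-\bI\mp\theta\bA_i\big)\preceq\frac{e^{\theta b}-1-\theta b}{b^2}\,\pi_i\bA_i^2 .
\]
The probability is therefore at most $2d\exp\big(-\theta t+v(e^{\theta b}-1-\theta b)/b^2\big)$. Optimising over $\theta$ gives the result.
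\end{proof}

For strongly Rayleigh sets, bounds of this type were obtained by other methods \citep{KKS22,AK25}. By section \ref{sec:which}, the corollary also covers every negatively associated design and the random bases of every matroid.

\section{Discussion}

For estimating sums, the three sampling schemes are ordered up to universal constants. A $k$-DPP is no worse than its matched DPP, and neither is worse than independent sampling. The ordering holds for every even convex loss. One can therefore analyse whichever scheme is easiest and transfer the bound to the $k$-DPP.

Some questions remain open. The best constant in \eqref{eq:three} lies between $e/(e-1)$ and $3$. The constant in Theorem \ref{thm:general} is not explicit, and a direct coupling might provide a usable one. Finally, our results concern statistics that are linear in the sample, with values in any normed space. They do not settle the conjecture of \citet{BAT19} on maximum likelihood, where the two determinantal models can differ even in which parameters are identifiable \citep{HY26}.

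\appendix
\section{Appendix}

\subsection{Proof of lemma \ref{lm:bernoulli}}
\label{app:bernoulli}

Let $s_a$ be the parameters of the Bernoulli variables. For $|\theta|\le\pi$,
\[
|E\,e^{i\theta W}|^2=\prod_a\big(1-2s_a(1-s_a)(1-\cos\theta)\big)\le e^{-2v(1-\cos\theta)}\le e^{-4v\theta^2/\pi^2}.
\]
Fourier inversion gives
\[
P(W=j)\le\frac1{2\pi}\int_\R e^{-2v\theta^2/\pi^2}\,d\theta=\sqrt{\frac{\pi}{8v}} .
\]

If the mean is an integer $k$, then $k$ is the mode of $W$ \citep{Dar64}. Let $h=P(W=k)$. Add to $W$ an independent uniform variable on $[-1/2,1/2]$. The sum has density at most $h$ and variance $v+1/12$. Among densities bounded by $h$, the uniform one has the smallest variance, namely $1/(12h^2)$. Hence $h^{-2}\le1+12v$.

\subsection{Proof of lemma \ref{lm:max}}
\label{app:max}

We use three known results. In their statements, $\gamma_1$ and $\gamma_2$ are Talagrand's chaining functionals. We need only that they are invariant under translation and monotone under inclusion. We write $\bm b^\eta$ for a vector of independent $\mathrm{Bernoulli}(\eta)$ variables, and $|\bm v|$ for the vector of absolute values of $\bm v$.

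\begin{result}[{\citealp{BM22}; see also \citealp[Chapter 11]{Tal21}}]\label{res:BM}
Let $0<\eta\le1/2$, let $T\subset\R^M$ be finite, and let $D=E\max_{\bt\in T}|\ip{\bt}{\bm b^\eta-E\bm b^\eta}|$. There are sets $T_1,T_2$ with $T\subseteq T_1+T_2$ and
\[
\sqrt\eta\,\gamma_2(T_1,\|\cdot\|_2)+\gamma_1(T_1,\|\cdot\|_\infty)\le CD,\qquad
E\sup_{\bm v\in T_2}\ip{|\bm v|}{\bm b^\eta}\le CD .
\]
\end{result}

\begin{result}[\citealp{PP24}]\label{res:PP}
Let $0<p<1$, let $V\subset[0,\infty)^M$ be finite, and let $h(\bx)=\max_{\bm v\in V}\ip{\bm v}{\bx}$. There is a family $\mathcal G$ of subsets of $\{1,\ldots,M\}$ with $\sum_{\bb\in\mathcal G}p^{|\bb|}\le1/2$ and the following property: every set whose indicator $\bx$ satisfies $h(\bx)>C\,E\,h(\bm b^p)$ contains a member of $\mathcal G$.
\end{result}

\begin{result}[Generic chaining; \citealp{Tal21,Dir15}]\label{res:chain}
Let $(\xi_u)$ be a centred process on a finite set $U$ with two metrics $d_1,d_2$. Suppose that
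\[
P\big(|\xi_u-\xi_{u'}|>\sqrt x\,d_2(u,u')+x\,d_1(u,u')\big)\le2e^{-x}
\]
for all $u,u'\in U$ and $x\geq0$. Then $E\max_{u,u'}|\xi_u-\xi_{u'}|\le C\big(\gamma_2(U,d_2)+\gamma_1(U,d_1)\big)$.
\end{result}

Discard the items with $\pi_i=0$, and let $w=E\max_{\bt\in T}\ip{\bt}{\bG}$. The vector $\bG$ is symmetric and $0\in T$. By Jensen's inequality,
\begin{equation}\label{eq:symm}
E\max_{\bt\in T}|\ip{\bt}{\bN-\bp}|\le E\max_{\bt\in T}|\ip{\bt}{\bG}|\le2w .
\end{equation}
If $w=0$, then $T=\{0\}$ and there is nothing to prove. We assume $w>0$.

\emph{Step 1: splitting the items.} Take $\eta<1/3$ and replace item $i$ by $m_i=\lceil\pi_i/\eta\rceil$ copies. Form a set $\hat\X$ by choosing one copy of each item of $\X$, uniformly and independently. Its inclusion probabilities are $\pi_i/m_i\le\eta$. It satisfies the Chernoff condition: both sides of \eqref{eq:chernoff} for $\hat\X$ equal the corresponding sides for $\X$, with $s_i$ taken to be the average over the copies of $i$.

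Extend each $\bt\in T$ to a vector $\hat\bt$ that is constant on copies, and call the resulting set $\hat T$. Then $\ip{\hat\bt}{\hat\bz-\hat\bp}=\ip{\bt}{\bz-\bp}$. The number of copies of $i$ selected by $\bm b^\eta$ is $\mathrm{Binomial}(m_i,\eta)$. As $\eta\to0$ it converges to $\mathrm{Poisson}(\pi_i)$, with bounded second moments. By \eqref{eq:symm}, we may therefore fix $\eta$ so small that the quantity $D$ of Result \ref{res:BM}, computed for $\hat T$, is at most $3w$.

\emph{Step 2: splitting $\hat T$.} Take $T_1,T_2$ from Result \ref{res:BM}. Since $\hat T$ is finite, we may take them finite. Since $0\in\hat T$, there is a point $\bm u_0\in T_1$ with $-\bm u_0\in T_2$. Replace the two sets by $T_1-\bm u_0$ and $T_2+\bm u_0$. This at most doubles the bound on $T_2$, and now $0\in T_1$. With $h(\bx)=\max_{\bm v\in T_2}\ip{|\bm v|}{\bx}$, we have
\begin{equation}\label{eq:threeterms}
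\max_{\bt\in T}\ip{\bt}{\bz-\bp}\le\max_{\bm u\in T_1}|\ip{\bm u}{\hat\bz-\hat\bp}|+h(\hat\bz)+h(\hat\bp).
\end{equation}
Since $\hat\bp\le E\bm b^\eta$, the last term is at most $E\,h(\bm b^\eta)\le Cw$.

\emph{Step 3: the first term.} Take any vector $\bm u$, and $\theta$ with $|\theta|\,\|\bm u\|_\infty\le1/2$. Separate the positive and negative parts of $\bm u$ by the Cauchy--Schwarz inequality, and apply the Chernoff condition to each. This gives
\[
\log E\,e^{\theta\ip{\bm u}{\hat\bz-\hat\bp}}\le\frac12\sum_j\hat\pi_j\big(e^{2\theta u_j}-1-2\theta u_j\big)\le2\eta\theta^2\|\bm u\|_2^2 .
\]
Optimising over $\theta$,
\[
P\Big(|\ip{\bm u}{\hat\bz-\hat\bp}|>\sqrt{8\eta x}\,\|\bm u\|_2+2x\|\bm u\|_\infty\Big)\le2e^{-x}.
\]
By Results \ref{res:chain} and \ref{res:BM}, and because $0\in T_1$, the first term of \eqref{eq:threeterms} has expectation at most $Cw$. By Markov's inequality, it is at most $4Cw$ with probability at least $3/4$.

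\emph{Step 4: the second term.} For a set of copies $\bb$, apply \eqref{eq:chernoff} with $s_j=1/\eta$ on $\bb$ and $s_j=1$ elsewhere. We obtain
\[
P(\bb\subseteq\hat\X)\le\eta^{|\bb|}\exp\big(|\bb|\,\eta\,(1/\eta-1)\big)\le(3\eta)^{|\bb|}.
\]
Now apply Result \ref{res:PP} with $p=3\eta$. A union bound over $\mathcal G$ gives
\[
P\big(h(\hat\bz)>C\,E\,h(\bm b^{3\eta})\big)\le\sum_{\bb\in\mathcal G}(3\eta)^{|\bb|}\le\frac12 .
\]
Assigning each selected copy to one of three groups at random writes $\bm b^{3\eta}$ as a sum of three vectors, each distributed as $\bm b^\eta$. Since $h$ is subadditive, $E\,h(\bm b^{3\eta})\le3E\,h(\bm b^\eta)\le Cw$.

With probability at least $1-\frac14-\frac12=\frac14$, all three terms of \eqref{eq:threeterms} are thus bounded by universal multiples of $w$. This proves the lemma.

\subsection{Proof of proposition \ref{prop:converse}}
\label{app:converse}

We use the following consequence of the solution of Johnson's conjecture by \citet{BB08}. If $\bM$ is positive semidefinite and indexed by a set $\bb$, then the polynomial
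\begin{equation}\label{eq:mixed}
\sum_{\bm\gamma\subseteq\bb}x^{|\bm\gamma|}\det\bM_{\bm\gamma}\,\det\bM_{\bb\setminus\bm\gamma}
\end{equation}
is zero or has only real roots. Its coefficients are non-negative and symmetric about degree $|\bb|/2$. By Newton's inequalities they are unimodal, so when $|\bb|$ is even the middle one is the largest.

Let $\bm W_j$ be the sum of the indicators of a $j$-DPP and an independent $(2k-j)$-DPP. Fix $\bm w\in\{0,1,2\}^n$ with total $2k$. Let $\ba$ and $\bb$ be the sets on which $\bm w$ equals $2$ and $1$ respectively, so that $|\bb|=2(k-|\ba|)$. Then
\[
e_j\,e_{2k-j}\,P(\bm W_j=\bm w)=\sum_{\bm\gamma\subseteq\bb,\ |\bm\gamma|=j-|\ba|}\det\bL_{\ba\cup\bm\gamma}\,\det\bL_{\ba\cup(\bb\setminus\bm\gamma)} .
\]
If $\bL_{\ba}$ is singular, the right-hand side is zero. Otherwise it is $(\det\bL_{\ba})^2$ times the coefficient of $x^{j-|\ba|}$ in \eqref{eq:mixed}, where $\bM$ is the Schur complement of $\bL_{\ba}$ in $\bL_{\ba\cup\bb}$. In both cases it is largest at $j=k$. Hence
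\[
P(\bm W_j=\bm w)\le\rho\,P(\bm W_k=\bm w),\qquad\rho=\frac{e_k^2}{e_j\,e_{2k-j}} .
\]
Jensen's inequality and the triangle inequality now give
\[
\varepsilon_j\le E\|\bm W_j-E\bm W_j\|\le2E\|\bm W_j-E\bm W_k\|\le2\rho\,E\|\bm W_k-E\bm W_k\|\le4\rho\,\varepsilon_k .
\]

\end{document}
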